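\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dn}{\partial_{\mathbf n}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{\bf\Large Positive solutions for super-sublinear indefinite problems:
high multiplicity in any dimension and sharp thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider periodic, Neumann and Dirichlet problems for
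\[
-\Delta u-b(x)\cdot\nabla u=\bigl(\lambda a^{+}(x)-\mu a^{-}(x)\bigr)g(u),
\]
where $g$ is continuous, superlinear at zero and sublinear at infinity, and $a$ has $m$ positive humps. For the ordinary differential equation, Boscaggin, Feltrin and Zanolin found $3^m-1$ positive solutions when $\lambda$ and $\mu$ are large. We prove this in every dimension, with no symmetry or subcriticality assumption, and we locate the phenomenon in the parameter plane. We identify the exact threshold for $\lambda$. We also determine, up to constants, the threshold for $\mu$ as $\lambda\to+\infty$. It is linear in $\lambda$ for power-like nonlinearities, but not in general: for one admissible $g$, at most two positive solutions exist far out on the rays $\mu=K\lambda$, whatever $m$ is. The proofs combine degree theory with lower and upper solutions.
\end{abstract}

\section{Introduction and statement of the main results}\label{s1}

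This paper is about the number of positive solutions of
\begin{equation}\label{main}
Lu=\bigl(\lambda a^{+}(x)-\mu a^{-}(x)\bigr)g(u),\qquad Lu:=-\Delta u-b(x)\cdot\nabla u,
\end{equation}
as the parameters $\lambda,\mu>0$ vary. The weight $a$ changes sign. Throughout, $g\colon[0,+\infty)\to[0,+\infty)$ is continuous and satisfies
\[
g(0)=0,\qquad g(s)>0\quad\text{for }s>0,\leqno{(g_*)}
\]
\[
g(s)/s\to0\quad\text{as }s\to0^+,\leqno{(g_0)}
\]
\[
g(s)/s\to0\quad\text{as }s\to+\infty.\leqno{(g_\infty)}
\]

For such nonlinearities one expects two positive solutions when $\lambda$ is large; see \cite{Ra} for the Dirichlet problem and \cite{BFZ16} for the periodic one. Boscaggin, Feltrin and Zanolin \cite[Theorem~1.1]{BFZ} showed that the shape of the weight can produce many more. If a periodic integrable $a$ has $m$ positive humps separated by negative ones, then $u''+(\lambda a^+-\mu a^-)g(u)=0$ has $3^m-1$ positive periodic solutions for $\lambda>\lambda^*$ and $\mu>\mu^*(\lambda)$. On each hump a solution can be prescribed to be very small, small or large. They also treat Neumann and Dirichlet conditions, and radial solutions on annuli.

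That theorem belongs to a line of work started in \cite{GL,GHZ} for superlinear equations, where the count is $2^m-1$. For that case see \cite{FZ,FLS}, the exact multiplicity result \cite{FT}, and the variational treatment of subcritical PDEs in \cite{BGH}. The count $3^m-1$ was later obtained for logistic-type nonlinearities, with a friction term, in \cite{BFS}. For $g(u)=u^2(1-u)$ and a symmetric stepwise weight with two humps, the $(\lambda,\mu)$-plane is analysed in \cite{FST}.

To our knowledge, all the results giving $3^m-1$ solutions are one-dimensional or radial, and for general weights the constants $\lambda^*$ and $\mu^*(\lambda)$ are only known to be sufficient. For the model $g(s)=s^2/(1+s^2)$, the value of $\mu^*(\lambda)$ computed in \cite[\S4]{BFZ} grows at least like $\lambda^3$. The known necessary condition, valid when $g'>0$, is only
\begin{equation}\label{nec}
\mu>\lambda\,{\textstyle\int a^+}\big/{\textstyle\int a^-}
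\end{equation}
(see \cite[\S1]{BFZ}). Our aim is to remove the restriction on the dimension and to find both thresholds.

\medskip

Let $N\ge1$. We treat three problems together:
\begin{itemize}
\item[(P)] $\Omega=\Ob$ is the torus $\mathbb R^N/T\mathbb Z^N$;
\item[(N)] $\Omega\subset\mathbb R^N$ is a smooth bounded domain and $\dn u=0$ on $\partial\Omega$;
\item[(D)] $\Omega\subset\mathbb R^N$ is a smooth bounded domain and $u=0$ on $\partial\Omega$.
\end{itemize}
Put $E:=\Ob$ in cases (P) and (N), and $E:=\Omega$ in case (D). Open sets are understood relative to $\Ob$. We assume $b\in L^\infty$ and $a\in L^p$, where $p>N$ if $N\ge2$ and $p=1$ if $N=1$. Solutions lie in $W^{2,p}(\Omega)$ and satisfy the boundary condition. \emph{Positive} means positive on $E$. We write $w\succ0$ if $w\ge0$ a.e.\ and $w\not\equiv0$.

Call $\{a<0\}$ \emph{thick} at $x_0$ if
\[
\limsup_{\varrho\to0}\varrho^{-N}\,|\{a<0\}\cap B(x_0,\varrho)|>0 .
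\]
For $N=1$ we only ask that these measures be positive for all $\varrho>0$. The hypothesis on the weight is the following.
\begin{itemize}
\item[$(a_*)$] \emph{There are pairwise disjoint open sets $\Omega_1,\dots,\Omega_m\subset E$ such that $a\succ0$ on each $\Omega_i$, $-a\succ0$ on $E\setminus\bigcup_i\Omega_i$, and $\{a<0\}$ is thick at every point of $E\cap(\overline{\Omega_i}\setminus\Omega_i)$ for all $i$.}
\end{itemize}
Every weight admitted in \cite{BFZ} satisfies $(a_*)$: shrink each negativity interval to the convex hull of the support of $a^-$ in it. Each hump carries a limit problem
\begin{equation}\label{lim}
Lw=\lambda a^+(x)g(w)\ \text{ in }\Omega_i,\qquad w=0\ \text{ on }\Ob\setminus\Omega_i,
\end{equation}
for $0\le w\in H^1(\Omega)\cap C(\Ob)$. In case (N) the Neumann condition is kept on $\Omega_i\cap\partial\Omega$. We set
\[
\Lambda_i:=\inf\{\lambda>0:\ \eqref{lim}\text{ has a solution }w\not\equiv0\}.
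\]

\begin{theorem}\label{th1}
Assume $(a_*)$. There is $\lambda^*>0$ such that, for all $\lambda>\lambda^*$ and all $\mu$ above some $\mu^*(\lambda)$, equation \eqref{main} has at least $3^m-1$ positive solutions. More precisely:
\begin{itemize}
\item[(i)] For $\lambda>\lambda^*$ there are constants $0<r<R$ and continuous functions $\alpha_i\ge0$, vanishing outside $\Omega_i$ and with $\max\alpha_i>r$, with this property. For $\mu>\mu^*(\lambda)$, each non-null string $\cS\in\{0,1,2\}^m$ is realized by a positive solution $u<R$ with
\begin{itemize}
\item[$\bullet$] $\max_{\overline{\Omega_i}}u<r$, if $\cS_i=0$;
\item[$\bullet$] $\max_{\overline{\Omega_i}}u>r$ and $u\not\ge\alpha_i$, if $\cS_i=1$;
\item[$\bullet$] $u\ge\alpha_i$, if $\cS_i=2$.
\end{itemize}
\item[(ii)] We have $0<\Lambda_i<+\infty$, and in cases {\rm(P)} and {\rm(N)} one can take
\[
\lambda^*=\max\{\Lambda_1,\dots,\Lambda_m\}.
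\]
The same is true in case {\rm(D)} if $g$ is $C^1$ near $0$, or if $\overline{\Omega_i}\subset\Omega$ for all $i$.
\item[(iii)] No smaller $\lambda^*$ is possible in {\rm(i)}. If $\lambda<\Lambda_i$, every uniformly bounded family of positive solutions tends to zero uniformly on $\Omega_i$ as $\mu\to+\infty$.
\end{itemize}
\end{theorem}

No bound on the order of vanishing of $g$ at zero is needed, so $g$ may be supercritical there. Remark~\ref{remrho} recovers the coding of \cite{BFZ} by a prescribed level.

We turn to $\mu$. Here we use a quantitative separation of the humps, which replaces $(a_*)$.
\begin{itemize}
\item[$(a_{**})$] \emph{$a\in L^\infty$, and there are $a_0>0$ and pairwise disjoint compact sets $F_1,\dots,F_m\subset\Ob$, not covering $\Ob$, such that $a\le-a_0$ outside $\bigcup_iF_i$ and each $F_i$ contains a ball on which $a\ge a_0$.}
\end{itemize}
This holds for any continuous sign-changing $a$ for which $\{a\ge0\}$ splits into $m$ disjoint compact sets, each meeting $\{a>0\}$. We fix small closed balls $B_i=\overline B(x_i,\delta)$ such that $\overline B(x_i,3\delta)\subset F_i\cap\Omega$ and $a\ge a_0$ on $B(x_i,3\delta)$.

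Let $G(s):=\int_0^sg$, and introduce the time maps
\[
\cT^+(\sigma,s):=\int_\sigma^s\frac{d\xi}{\sqrt{G(s)-G(\xi)}},\qquad
\cT^-(\sigma,s):=\int_\sigma^s\frac{d\xi}{\sqrt{G(\xi)-G(\sigma)}} .
\]
Since $\cT^+(s/2,s)\ge s/(2\sqrt{G(s)})\to+\infty$ as $s\to0^+$ and as $s\to+\infty$, we can define
\begin{gather*}
r_\lambda:=\sup\{\sigma>0:\ \cT^+(\sigma,s)^2\ge\lambda\text{ for some }s\in(\sigma,1]\},\\
R_\lambda:=\inf\{s\ge1:\ \cT^+(0,s)^2\ge\lambda\},\qquad
M(\lambda):=\inf_{0<\sigma<r_\lambda}\cT^-(\sigma,R_\lambda)^2 .
\end{gather*}
The function $M$ is non-decreasing and depends only on $g$.

\begin{theorem}\label{th2}
Assume $(a_{**})$. There is $C\ge1$, independent of $g$, such that for any $\rho,\rho'>0$ the following holds for all sufficiently large $\lambda$.
\begin{itemize}
\item[(i)] If $\mu>C\,M(C\lambda)$, then \eqref{main} has at least $3^m-1$ positive solutions. For every nonempty $\cI\subseteq\{1,\dots,m\}$, one of them satisfies $u>\rho$ on $B_i$ for $i\in\cI$ and $u<\rho$ on $F_j$ for $j\notin\cI$.
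\item[(ii)] In cases {\rm(P)} and {\rm(N)}, if $\mu<C^{-1}M(C^{-1}\lambda)$, then no positive solution satisfies $\min_{B_i}u\ge\rho'$ and $\min_{B_j}u\le\rho$ for any $i,j$.
\end{itemize}
\end{theorem}

Thus $M$ is the threshold, up to constants, for the appearance of solutions that are large on one hump and small on another. By concavity on the humps, (ii) also bounds from below any $\mu^*(\lambda)$ for which the coding of \cite[Theorem~1.1]{BFZ} holds with $m\ge2$ and a weight satisfying $(a_{**})$.

The threshold takes a simple form if, for some $\kappa\ge1$,
\[
g(s)\le\kappa\,g(t)\quad\text{whenever }0<s\le2t.\leqno{(g_{**})}
\]
For large $\lambda$, let $J_\lambda$ be the component of $\{s>0:\lambda g(s)>s\}$ containing $1$, and put
\[
\widetilde M(\lambda):=\Bigl(\int_{J_\lambda}\frac{ds}{\sqrt{s\,g(s)}}\Bigr)^2 .
\]

\begin{corollary}\label{cor}
Assume $(a_{**})$ and $(g_{**})$. Then Theorem~\ref{th2} holds with $\widetilde M$ in place of $M$ and with $C$ depending also on $\kappa$. Part {\rm(ii)} then holds in case {\rm(D)} too.
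\end{corollary}

Write $\asymp$ for equality up to bounded factors. Direct integration gives the following orders, for $0\le\gamma_\infty<1<\gamma_0$ and $\gamma>0$.
\[
\begin{array}{l|l}
g(s)&\widetilde M(\lambda)\\ \hline
\asymp s^{\gamma_0}\text{ near }0,\ \asymp s^{\gamma_\infty}\text{ near }+\infty&\asymp\lambda\\
s\,(1+|\log s|)^{-\gamma}&\asymp\lambda^{1+2/\gamma}\\
s/\log(e+|\log s|)&\asymp\lambda e^{2\lambda}
\end{array}
\]
So for power-like $g$ the condition $\mu>K\lambda$ suffices for some constant $K$, and this matches the order of \eqref{nec}. In one dimension we prove this for all the integrable weights of \cite{BFZ} (Proposition~\ref{propL1}). One might hope that a linear condition always gives $3^m-1$ solutions, if one no longer prescribes their shape. This is false: Proposition~\ref{proptwo} exhibits a $g$ with at most two.

We do not determine the best constant $C$. We also leave open whether the extra assumptions in case (D) are necessary.

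\medskip

The proofs do not use the concavity estimates of \cite{BFZ}. They rest on a version of Amann's three solutions theorem \cite{Am} with $m$ pairs of unordered lower and upper solutions. Its final inclusion--exclusion step follows the idea of \cite[Appendix~A]{BFZ}. The barriers for Theorem~\ref{th2} combine several classical devices: the Keller--Osserman integral \cite{Ke,Os}, upper solutions built from time maps \cite{FGZ}, and the sweeping method (see \cite{CS}). The last step of the lower bound is close in spirit to the generalized Harnack inequality of \cite{Ju}.

Section~\ref{s2} collects the linear theory. Section~\ref{s3} reduces both theorems to the construction of barriers, which is carried out in Sections~\ref{s4} and~\ref{s5}. Section~\ref{s6} contains the proof of Corollary~\ref{cor} and the two one-dimensional propositions. The combinatorial step is in the appendix.

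\section{Abstract setting}\label{s2}

Let $\cH:=H^1(\Omega)\cap C(\Ob)$. For $v\in\cH$, $f\in L^p$ and an open set $U\subseteq E$, we write $Lv\le f$ in $U$ if
\[
\int_\Omega\bigl(\nabla v\cdot\nabla\varphi-(b\cdot\nabla v)\varphi\bigr)\le\int_\Omega f\varphi
\]
for all $0\le\varphi\in C^1(\Ob)$ with compact support in $U$. This is a local property. For $v\in W^{2,p}$ it holds if $Lv\le f$ a.e.\ in $U$ and $\dn v\le0$ on $U\cap\partial\Omega$.

We use the following standard facts, where $0\le c\in L^p$; see \cite[Chapters~8 and~9]{GT} and \cite{Tr}. At boundary points in case (N), one flattens the boundary and reflects evenly. For $N=1$ the facts are elementary.
\begin{itemize}
\item[(F1)] \emph{Strong maximum principle.} If $v\ge0$ and $Lv+cv\ge0$ in $U$, then $U\cap\{v=0\}$ is open. In particular, if $v\ge0$ and $Lv\ge f>0$ in $U$, then $v>0$ in $U$.
\item[(F2)] \emph{Comparison.} If $c\not\equiv0$, $v\le0$ on $\Ob\setminus E$ and $Lv+cv\le0$ in $\{v>0\}$, then $v\le0$. (Otherwise (F1), applied to $\max v-v$, makes $v$ a positive constant.)
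\item[(F3)] \emph{Solvability.} If $c\not\equiv0$, the inverse $(L+c)^{-1}$, taken with the boundary condition, is bounded from $L^p$ to $W^{2,p}$, hence compact into $C(\Ob)$. If $Lv=f$ in $U$, then $\|v\|_\infty+\|f\|_{L^p}$ controls the $W^{2,p}$ norm of $v$ on compact subsets of $U$.
\item[(F4)] \emph{Kato's inequality.} If $Lv_1\le f_1$ and $Lv_2\le f_2$ in $U$, then
\[
L\max\{v_1,v_2\}\le f_1\one_{\{v_1>v_2\}}+f_2\one_{\{v_1\le v_2\}}\quad\text{in }U.
\]
Consequently, if $w,f\ge0$ and $Lw\le f$ in $E\cap\{w>0\}$, then $Lw\le f$ in $E$. (Consider $(w-\varepsilon)^+$ and let $\varepsilon\to0$.)
\item[(F5)] \emph{Weak Harnack inequality.} Let $N\ge2$, $x_0\in E$ and let $\varrho$ be small. If $v\ge0$ and $Lv\ge-|f|$ in $E\cap B(x_0,4\varrho)$, then
\[
\varrho^{-N}\int_{\Omega\cap B(x_0,\varrho)}v\le C\bigl(v(x_0)+\varrho^{2-N/p}\|f\|_{L^p}\bigr).
\]
\end{itemize}

Extend $g$ by zero to the negative axis and put $a_{\lambda,\mu}:=\lambda a^+-\mu a^-$. On $X:=C(\Ob)$ consider the completely continuous map
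\[
\Phi u:=(L+1)^{-1}\bigl(a_{\lambda,\mu}g(u)+u^+\bigr).
\]
By (F2), its fixed points are exactly the non-negative solutions of \eqref{main}. Since $g(s)/s$ is bounded, (F1) shows that each of them is either zero or positive.

\section{Proof of the main results: an outline}\label{s3}

\subsection{General strategy}

Fix $\lambda,\mu>0$, and assume $a^-\not\equiv0$. A \emph{strict lower solution} is a function $0\le\alpha\in\cH$, $\alpha\not\equiv0$, with compact support in $E$, such that $a^-\alpha=0$ a.e.\ and
\[
L\alpha\le\lambda'a^+g(\alpha)\quad\text{in }E,\quad\text{for some }\lambda'\in(0,\lambda).
\]
A \emph{strict upper solution} is a function $\beta\in\cH$ with $\min\beta>0$ and
\begin{equation}\label{upper}
L\beta\ge\bigl(2\lambda a^+-\tfrac{\mu}{2}a^-\bigr)g(\beta)\quad\text{in }E.
\end{equation}
By (F4), the first class is closed under finite maxima and the second under finite minima. All our existence results come from the next statement.

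\begin{theorem}\label{abs}
Let $\alpha_1,\dots,\alpha_k$ be strict lower solutions and $\beta_0,\beta_1,\dots,\beta_k$ strict upper solutions such that
\begin{equation}\label{order}
\alpha_i\le\beta_j\iff i\ne j .
\end{equation}
Then for each $\cS\in\{0,1,2\}^k$ there is a non-negative solution $u<\beta_0$ of \eqref{main} such that $u\le\beta_i$ if $\cS_i=0$, $u\ge\alpha_i$ if $\cS_i=2$, and neither inequality holds if $\cS_i=1$. In particular there are at least $3^k-1$ positive solutions.
\end{theorem}

The theorem follows from two lemmas and from Appendix~\ref{app}.

\subsection{Degree lemmas}

\begin{lemma}\label{strict}
Let $u$ be a non-negative solution, $\alpha$ a strict lower solution and $\beta$ a strict upper solution. If $u\ge\alpha$, then $u>\alpha$ on $E$. If $u\le\beta$, then $u<\beta$ on $\Ob$.
\end{lemma}

\begin{proof}
If $u\ge\alpha$, then $u$ is positive. Near a contact point in $E$ we therefore have $\alpha>0$, $a^-=0$ and $\lambda g(u)\ge\lambda'g(\alpha)$. Hence $L(u-\alpha)\ge0$ there. By (F1) the contact set is open and closed in $E$. It is not all of $E$, because $a^-\alpha=0$ and $a^-\not\equiv0$. So it is empty.

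If $u\le\beta$, any contact point lies in $E$. Near it,
\[
L(\beta-u)\ge\lambda a^+\bigl(2g(\beta)-g(u)\bigr)+\mu a^-\bigl(g(u)-\tfrac12g(\beta)\bigr)\ge0 .
\]
By (F1), $u\equiv\beta$. The same inequality then gives $a\equiv0$, a contradiction.
\end{proof}

In the setting of Theorem~\ref{abs}, for disjoint $\cI,\cJ\subseteq\{1,\dots,k\}$ put
\[
\alpha:=\max_{i\in\cI}\alpha_i\quad(\alpha:=0\text{ if }\cI=\emptyset),\qquad
\beta:=\min_{j\in\cJ\cup\{0\}}\beta_j .
\]
Then $\alpha\le\beta$ by \eqref{order}. Define the bounded open set
\[
\cO^{\cI,\cJ}:=\{u\in X:\ -1<u<\beta\text{ on }\Ob,\ \ u>\alpha\text{ on }\operatorname{supp}\alpha\}.
\]

\begin{lemma}\label{deg}
The map $\Phi$ has no fixed points on $\partial\cO^{\cI,\cJ}$, and
\[
\deg(Id-\Phi,\cO^{\cI,\cJ},0)=1 .
\]
\end{lemma}

\begin{proof}
Let $\widetilde\Phi u:=\Phi(\min\{\max\{u,\alpha\},\beta\})$. On the closure of $\cO^{\cI,\cJ}$ the truncation equals $u^+$, so $\widetilde\Phi=\Phi$ there.

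Let $u=\widetilde\Phi u$. In $\{u<\alpha\}$ we have $Lu+u=a_{\lambda,\mu}g(\alpha)+\alpha\ge L\alpha+\alpha$, so $u\ge\alpha$ by (F2). In the same way $u\le\beta$. Thus $u$ solves \eqref{main}, and $u\in\cO^{\cI,\cJ}$ by Lemma~\ref{strict}. Since $\widetilde\Phi$ has relatively compact range, the Leray--Schauder degree of $Id-\widetilde\Phi$ on a large ball is $1$. Excision concludes the proof.
\end{proof}

\section{Proof of Theorem~\ref{th1}: the details}\label{s4}

In this section we assume $(a_*)$.

\subsection{Technical estimates}

For $\nu\ge1$ define
\[
z_{i,\nu}:=(L+\nu a^-)^{-1}\bigl(a^+\one_{\Omega_i}\bigr),\qquad Z:=\max_{\Ob}\sum_{i=1}^mz_{i,1}.
\]
By (F2), $z_{i,\nu}$ is non-negative and non-increasing in $\nu$.

\begin{lemma}\label{kill}
As $\nu\to+\infty$, $z_{i,\nu}\to0$ uniformly on $\Ob\setminus\Omega_i$.
\end{lemma}

\begin{proof}
Write $z_\nu=z_{i,\nu}$, and let $z$ be the pointwise limit, which is upper semicontinuous. Testing the equation with $z_\nu\le Z$ gives
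\[
\int|\nabla z_\nu|^2+\nu\int a^-z_\nu^2\le Z\|a\|_{L^1}+Z\|b\|_\infty\int|\nabla z_\nu| .
\]
Hence $z_\nu$ is bounded in $H^1$, and $z=0$ a.e.\ on $\{a<0\}$.

We claim that $z(x_0)=0$ for every $x_0\in\Gamma_i:=\overline{\Omega_i}\setminus\Omega_i$. If $x_0\notin E$, this is the Dirichlet condition. If $x_0\in E$ and $N=1$, it follows from thickness, because $z\in H^1$ is continuous. Let $x_0\in E$ and $N\ge2$. Denote by $S_\nu(\varrho)$ and $S(\varrho)$ the maxima of $z_\nu$ and $z$ on $\Ob\cap\overline B(x_0,4\varrho)$. By monotonicity and compactness, $S_\nu(\varrho)\to S(\varrho)$. By semicontinuity, $S(\varrho)\to z(x_0)$ as $\varrho\to0$. Apply (F5) to $S_\nu(\varrho)-z_\nu$, with $f=a^+$, and let $\nu\to+\infty$:
\[
\varrho^{-N}|\{a<0\}\cap B(x_0,\varrho)|\,S(\varrho)\le C\bigl(S(\varrho)-z(x_0)+\varrho^{2-N/p}\|a\|_{L^p}\bigr).
\]
The right-hand side tends to zero with $\varrho$, so thickness gives the claim.

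By Dini's theorem, $z_\nu\to0$ uniformly on $\Gamma_i$. Finally, $Lz_\nu\le0$ in $E\setminus\overline{\Omega_i}$. By (F1), the maximum of $z_\nu$ over $\Ob\setminus\Omega_i$ is attained on $\Gamma_i$.
\end{proof}

\begin{lemma}\label{limit}
Fix $\lambda$ and $R$. Let $\mu_n\to+\infty$, and let $0\le u_n\le R$ solve \eqref{main} with $\mu=\mu_n$. Then a subsequence converges uniformly to $w_1+\dots+w_m$, where $w_i$ is a (possibly null) solution of \eqref{lim}.
\end{lemma}

\begin{proof}
Put $A:=\lambda\max_{[0,R]}g$. Given $\varepsilon\in(0,R)$, use Lemma~\ref{kill} to fix $\nu$ such that $A\sum_iz_{i,\nu}<\varepsilon$ on the compact set $\Ob\setminus\bigcup_i\Omega_i$. The inequality persists on a neighborhood $V$ of this set. For large $n$ we have $\mu_n\min_{[\varepsilon,R]}g\ge\nu R$. Then $v:=u_n-\varepsilon-A\sum_iz_{i,\nu}$ satisfies $Lv+\nu a^-v\le0$ in $\{v>0\}$. By (F2), $v\le0$, so $u_n<2\varepsilon$ on $V$.

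In each $\Omega_i$ the equation does not contain $\mu_n$, so (F3) gives local compactness there. Testing with $u_n$ gives an $H^1$ bound. Hence a subsequence converges, uniformly and weakly in $H^1$, to some $w\in\cH$. This $w$ vanishes outside $\bigcup_i\Omega_i$ and solves the equation of \eqref{lim} in each $\Omega_i$. The function $w_i:=w\one_{\Omega_i}$ is the limit of $(w-\varepsilon)^+\one_{\Omega_i}$ as $\varepsilon\to0$, uniformly and in $H^1$. So $w_i\in\cH$.
\end{proof}

\begin{lemma}\label{lower}
A strict lower solution $\alpha_i$ vanishing outside $\Omega_i$ exists in each of the following cases:
\begin{itemize}
\item[(a)] $\lambda$ is sufficiently large;
\item[(b)] $\lambda>\Lambda_i$, and either $\overline{\Omega_i}\subset E$ or $g$ is $C^1$ near $0$.
\end{itemize}
The function $\alpha_i$ does not depend on $\mu$.
\end{lemma}

\begin{proof}
(a) Take concentric balls $K\Subset U\Subset\Omega_i\cap\Omega$ with $\int_Ka^+>0$. Solve $Ly=a^+\one_K$ in $U$ with $y=0$ on $\partial U$, and extend $y$ by zero. Then $y>0$ in $U$, and $Ly\le a^+\one_K$ in $E$ by (F4). For $t>0$, the function $ty$ is a strict lower solution as soon as $\lambda>t/\inf_Kg(ty)$.

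(b) Let $w\not\equiv0$ solve \eqref{lim} for some parameter $\lambda'<\lambda$. If $\overline{\Omega_i}\subset E$, take $\alpha_i:=w$ and use (F4).

If $g$ is $C^1$ near $0$, then $g'(0)=0$. Choose $s_0>0$ with $\lambda'(1+Z)|g'|\le1$ on $[0,s_0]$, and choose $\lambda''\in(\lambda',\lambda)$. For small $\eta>0$, the function $\alpha_i:=(w-\eta(1+z_{i,1}))^+$ is non-null and has compact support in $\Omega_i$. In $\{\alpha_i>0\}$ we have
\[
L\alpha_i=a^+\bigl(\lambda'g(w)-\eta\bigr),\qquad 0\le w-\alpha_i\le(1+Z)\eta .
\]
Where $w\le s_0$, this gives $\lambda'g(w)-\eta\le\lambda'g(\alpha_i)$. Where $w>s_0$, uniform continuity gives $\lambda'g(w)\le\lambda''g(\alpha_i)$ if $\eta$ is small. By (F4), $L\alpha_i\le\lambda''a^+g(\alpha_i)$ in $E$.
\end{proof}

\subsection{Fixing the constants $r$, $R$ and $\mu^*(\lambda)$}\label{s42}

Fix $\lambda$ for which Lemma~\ref{lower} provides $\alpha_1,\dots,\alpha_m$. By $(g_0)$ and $(g_\infty)$ we can choose $0<r<R$ such that $r<\max\alpha_i<R$ for all $i$ and
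\begin{equation}\label{rR}
2\lambda\max_{[0,s]}g\le\frac{s}{3Z}\qquad\text{for }s=r\text{ and }s=R.
\end{equation}
By Lemma~\ref{kill}, fix $\nu$ such that $R\sum_{j\ne i}z_{j,\nu}<rZ$ on $\overline{\Omega_i}$ for all $i$. Set
\[
\mu^*(\lambda):=\frac{2\nu R}{\min_{[r/3,R]}g}.
\]
For $0\le i\le m$ and $1\le j\le m$, let $c_{ij}:=r/(3Z)$ if $j=i$, and $c_{ij}:=R/(3Z)$ otherwise. Define
\[
\beta_i:=\frac r3+\sum_{j=1}^mc_{ij}z_{j,\nu}.
\]
Then $r/3\le\beta_i<R$ everywhere, $\beta_i<r$ on $\overline{\Omega_i}$ for $i\ge1$, and
\begin{equation}\label{betaeq}
L\beta_i+\nu a^-(\beta_i-r/3)=a^+\sum_jc_{ij}\one_{\Omega_j}.
\end{equation}

\subsection{Completing the proof of Theorem~\ref{th1}}

Let $\mu>\mu^*(\lambda)$. By \eqref{rR}, $2\lambda g(\beta_i)\le c_{ij}$ on $\Omega_j$. Also $\nu R\le\frac\mu2g(\beta_i)$. Hence \eqref{betaeq} shows that each $\beta_i$ is a strict upper solution.

For $j\ne i$ we have $L\alpha_j+\nu a^-\alpha_j\le c_{ij}a^+\one_{\Omega_j}$, so $\alpha_j\le c_{ij}z_{j,\nu}\le\beta_i$ by (F2). On the other hand, $\alpha_i\not\le\beta_i$ because $\max\alpha_i>r$. Thus \eqref{order} holds and Theorem~\ref{abs} applies.

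To obtain (i), it remains to check that a solution $0\le u<R$ with $u\le r$ on $\Omega_i$ satisfies $u\le\beta_i$. In $\{u>\beta_i\}$ we have $r/3<u<R$, and so
\[
Lu+\nu a^-(u-r/3)\le\lambda a^+g(u)\le a^+\sum_jc_{ij}\one_{\Omega_j}.
\]
Now \eqref{betaeq} and (F2) give $u\le\beta_i$.

For large $\lambda$ we have therefore found solutions $\alpha_i\le u<R$ for all large $\mu$. Lemma~\ref{limit} then yields a non-null solution of \eqref{lim}, so $\Lambda_i<+\infty$. If $w$ solves \eqref{lim}, then (F2) gives
\[
w\le\lambda\,\Bigl(\sup_{s>0}\frac{g(s)}s\Bigr)\|w\|_\infty\,z_{i,1},
\]
so $\Lambda_i>0$. The rest of (ii) follows from Lemma~\ref{lower}(b). Part (iii) follows from Lemma~\ref{limit}.\qed

\begin{remark}
Under the assumptions of (ii), one may use only the indices with $\Lambda_i<\lambda$. So for every $\lambda>0$ there are at least $3^k-1$ positive solutions when $\mu$ is large, where $k=\#\{i:\Lambda_i<\lambda\}$.
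\end{remark}

\begin{remark}\label{remrho}
Let $N=1$ and $b=0$, let the $\Omega_i$ be intervals, and fix $\rho>0$. Take for $\alpha_i$ the multiple of $y$ in Lemma~\ref{lower}(a) with maximum $2\rho$, and take $r<\rho$. If a positive solution has $\max_{\overline{\Omega_i}}u\ge\rho$, concavity gives $u\ge t_0\alpha_i$, with $t_0\in(0,1)$ independent of $u,\lambda,\mu$. For large $\lambda$, all the functions $t\alpha_i$ with $t\in[t_0,1]$ are strict lower solutions. Lemma~\ref{strict} and continuation in $t$ then give $u\ge\alpha_i$. Hence $\cS_i=1$ means $r<\max_{\overline{\Omega_i}}u<\rho$, and $\cS_i=2$ means $\rho<\max_{\overline{\Omega_i}}u<R$, as in \cite{BFZ}.
\end{remark}

\section{Proof of Theorem~\ref{th2}: the details}\label{s5}

In this section we assume $(a_{**})$.

\subsection{Technical estimates}

Given $\ell,\vartheta>0$ and $s,\sigma>0$, let $\phi_s$ and $\psi_\sigma$ solve, for $t\ge0$,
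\begin{alignat*}{3}
\phi_s''&=-\tfrac{\ell}{2}\,g(\phi_s),&\qquad\phi_s(0)&=s,&\qquad\phi_s'(0)&=0,\\
\psi_\sigma''&=\tfrac{\vartheta}{2}\,g(\psi_\sigma),&\qquad\psi_\sigma(0)&=\sigma,&\qquad\psi_\sigma'(0)&=0.
\end{alignat*}
Since $g>0$ at the initial value, $\phi_s$ is concave and strictly decreasing, while $\psi_\sigma$ is convex and strictly increasing. The energy identity shows that they are unique, hence continuous in the initial value, and that for $\sigma<s$
\begin{equation}\label{times}
\phi_s\bigl(\cT^+(\sigma,s)/\sqrt\ell\,\bigr)=\sigma,\qquad
\psi_\sigma\bigl(\cT^-(\sigma,s)/\sqrt\vartheta\,\bigr)=s .
\end{equation}
The first formula also holds for $\sigma=0$. Extended as constants to $t\le0$, both functions belong to $W^{2,\infty}_{\rm loc}(\mathbb R)$.

The map $\cT^+$ is decreasing in $\sigma$, and $\cT^+(0,\cdot)$ is continuous on $(0,+\infty)$. In particular $\cT^+(0,R_\ell)^2\ge\ell$, and $R_\ell\to+\infty$ as $\ell\to+\infty$.

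We shall use the chain rule $L(f\circ h)=f'(h)Lh-f''(h)|\nabla h|^2$. It shows that, if $f\in C^2$ has no critical points on a compact set, then on that set
\begin{equation}\label{exp}
L(-e^{-\varkappa f})=\varkappa e^{-\varkappa f}\bigl(Lf+\varkappa|\nabla f|^2\bigr)\ge0\qquad\text{for large }\varkappa .
\end{equation}

\begin{lemma}\label{aux}
\begin{itemize}
\item[(a)] For each open ball $\omega\Subset\Omega$ there is $h\in C^2(\Ob)$ with $0<h<1$, and with $\nabla h\ne0$ and $Lh\ge0$ on $\Ob\setminus\omega$. If $\partial\Omega\ne\emptyset$, then $h$ attains its maximum exactly on $\partial\Omega$, so that $\dn h\ge0$.
\item[(b)] Let $F\subset U\subset\Ob$, with $F$ compact and $U$ open. There is $H\in C^2(\Ob)$ with $H>1$ on $F$, $H<0$ outside $U$, $\dn H\ge0$ on $\partial\Omega$, and $LH\ge0$ on $\{0\le H\le1\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \cite[Lemma~1.1]{FI}, there is $\eta\in C^2(\Ob)$ that is positive in $\Omega$, vanishes on $\partial\Omega$, and has no critical points in $\Ob\setminus\omega$. On the torus, take a Morse function and move its finitely many critical points into $\omega$ by a diffeomorphism. By \eqref{exp}, we can take for $h$ an increasing affine function of $-e^{\varkappa\eta}$.

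(b) Take a smooth function equal to $1$ on $F$ and to $0$ outside $U$. Add to it a smooth function of the distance from $\partial\Omega$, of modulus less than $1/4$, and so steep at $\partial\Omega$ that the sum $f$ satisfies $\dn f\ge0$. The critical values of $f$ on $\Ob$ form a compact set, which is null by Sard's theorem. So some interval $[t_0,t_1]\subset(1/4,3/4)$ contains none of them. By \eqref{exp}, the function $H:=(1-e^{-\varkappa(f-t_0)})/(1-e^{-\varkappa(t_1-t_0)})$ has the required properties for large $\varkappa$.
\end{proof}

Similarly, fix $\varkappa$ so large that
\[
h_i(x):=\frac{1-e^{-\varkappa(|x-x_i|-\delta)}}{1-e^{-\varkappa\delta}}
\]
satisfies $Lh_i\ge0$ for $\delta\le|x-x_i|\le3\delta$. Choose $c>0$ with $c|\nabla h_i|^2\le a_0$ on these annuli. Note that $h_i\le0$ on $B_i$ and that $h_i=1$ for $|x-x_i|=2\delta$. For $\ell=c\lambda$ and any $s>0$, the chain rule gives
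\begin{equation}\label{sub}
L\bigl(\phi_s(h_i)\bigr)\le\tfrac\lambda2\,a_0\,g\bigl(\phi_s(h_i)\bigr)\quad\text{in }B(x_i,3\delta),\qquad\phi_s(h_i)=s\ \text{ on }B_i.
\end{equation}

\begin{lemma}\label{sweep}
Let $\ell=c\lambda$ and let $u$ be a positive solution. Suppose that $0\le\sigma<s_0<s_1$, that $u>s_0$ on $\overline B(x_i,2\delta)$, and that $\cT^+(\sigma,s)^2<\ell$ for all $s\in[s_0,s_1]$. Then $u>s_1$ on $B_i$.
\end{lemma}

\begin{proof}
The inequality $\phi_s(h_i)<u$ on $\overline B(x_i,2\delta)$ holds for $s=s_0$. Suppose that it fails for a first $s\le s_1$. On the boundary sphere $\phi_s(1)<\sigma<u$ by \eqref{times}, so there is an interior contact point. Near it, by \eqref{sub},
\[
L\bigl(u-\phi_s(h_i)\bigr)\ge\lambda a_0\bigl(g(u)-\tfrac12g(\phi_s(h_i))\bigr)>0 .
\]
This contradicts (F1).
\end{proof}

\subsection{The sufficient condition}\label{s52}

\emph{Lower solutions.} Take $\ell=c\lambda$, with $\lambda$ so large that $\cT^+(0,\rho)^2<\ell$. Let $\alpha_i:=\phi_\rho(h_i)^+$ in $B(x_i,2\delta)$, and $\alpha_i:=0$ elsewhere. By \eqref{times}, \eqref{sub} and (F4), this is a strict lower solution. It is supported in $F_i$, is at most $\rho$, and equals $\rho$ on $B_i$.

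\smallskip
\noindent\emph{Upper solutions.} Choose pairwise disjoint open sets $U_i\supset F_i$ whose union misses some ball $\omega\Subset\Omega$. Apply Lemma~\ref{aux} to $\omega$, $F=\bigcup_iF_i$ and $U=\bigcup_iU_i$. Put
\[
C_1:=\frac{16\|a\|_\infty}{\min_{\Ob\setminus\omega}|\nabla h|^2},\qquad C_2:=\frac{\max|\nabla H|^2}{a_0}.
\]
For the rest of this subsection $\ell:=C_1\lambda$, and we assume $\mu>C_2M(\ell)$. Choose $\sigma<r_\ell$ such that
\[
\vartheta:=\cT^-(\sigma,R_\ell)^2<\mu/C_2 .
\]
Then choose $s\in(\sigma,1]$ with $\cT^+(\sigma,s)^2\ge\ell$. Since $\cT^+(0,\cdot)$ is locally bounded, for large $\lambda$ we have $s<\rho$ and $R_\ell>2\rho$. Define
\[
w_0:=\phi_s\Bigl(\frac{1-h}2\Bigr),\qquad w_2:=\phi_{R_\ell}\Bigl(\frac{1-h}2\Bigr),\qquad v:=\psi_\sigma(H).
\]
By \eqref{times} and the concavity of $\phi_{R_\ell}$,
\[
\sigma<w_0<\rho<R_\ell/2<w_2<R_\ell .
\]
Moreover $v=\sigma$ on $\{H\le0\}$ and $v\ge R_\ell$ on $\{H\ge1\}$. All three functions have non-negative normal derivative.

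For $w=w_0$ and $w=w_2$ we have in $U$
\[
Lw\ge\tfrac{\ell}{8}|\nabla h|^2g(w)\ge2\lambda\|a\|_\infty g(w).
\]
In $\{H<1\}$ we have $a\le-a_0$ and
\[
Lv\ge-\tfrac\vartheta2|\nabla H|^2g(v)\ge-\tfrac\mu2a_0\,g(v).
\]
So $w_0$ and $w_2$ satisfy \eqref{upper} in $U$, and $v$ satisfies it in $\{H<1\}$.

For $0\le i\le m$ define
\[
\beta_i:=\begin{cases}
\min\{v,w_0\}&\text{in }U_i\ \ (\text{if }i\ge1),\\
\min\{v,w_2\}&\text{in }U_j,\ j\ne i,\\
\sigma&\text{outside }U.
\end{cases}
\]
In $\{H<0\}$ it equals $v$. Near each point of $\{H\ge1\}$ it equals $w_0$ or $w_2$. In $U_j\cap\{H<1\}$ it is the minimum of two functions satisfying \eqref{upper}. These sets cover $\Ob$, so $\beta_i$ is a strict upper solution by (F4).

Finally, $\beta_i<\rho$ on $F_i$ and $\beta_i>\rho$ on $F_j$ for $j\ne i$. Hence \eqref{order} holds. Theorem~\ref{abs} and Lemma~\ref{strict} give part (i), for any $C\ge\max\{C_1,C_2\}$.\qed

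\subsection{The necessary condition}\label{s53}

We are in case (P) or (N), and $\ell:=c\lambda$. Let $u$ be a positive solution with $\min_{B_i}u\ge\rho'$ and $\min_{B_j}u\le\rho$. Put $u_*:=\min_{\Ob}u>0$. Below, how large $\lambda$ must be does not depend on $u$ or $\mu$.

\smallskip
\noindent\emph{Step 1: $u_*\le r_\ell$.} Since $Lu>0$ in $B(x_j,3\delta)$, (F1) gives $u>u_*$ on $\overline B(x_j,2\delta)$. Suppose that $u_*>r_\ell$. Then $\cT^+(u_*,s)^2<\ell$ for all $s\in(u_*,\rho+1]$. For $s\le1$ this is the definition of $r_\ell$, and for $s\ge1$ it holds because $\lambda$ is large. Lemma~\ref{sweep}, with $\sigma=u_*$ and $s_0$ slightly larger, gives $u>\rho+1$ on $B_j$. This is a contradiction.

\smallskip
\noindent\emph{Step 2: $u\ge R_\ell$ on $B_i$.} Let $\bar h>1$ be the value of $h_i$ at $|x-x_i|=3\delta$. On the annulus $\delta\le|x-x_i|\le3\delta$, the maximum principle gives $u\ge\rho'(1-h_i/\bar h)$. So $u>s_0:=\rho'(1-1/\bar h)/2$ on $\overline B(x_i,2\delta)$. For large $\lambda$ we have $R_\ell>s_0$ and $\cT^+(0,s)^2<\ell$ on $[s_0,R_\ell)$. Now apply Lemma~\ref{sweep} with $\sigma=0$ and $s_1\uparrow R_\ell$.

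\smallskip
\noindent\emph{Step 3: passing from $u_*$ to $R_\ell$.} Take $h$ from Lemma~\ref{aux}(a), with $\omega$ the interior of $B_i$, and put
\[
\vartheta:=\frac{4\mu\|a\|_\infty}{\min_{\Ob\setminus\omega}|\nabla h|^2}.
\]
Choose $\sigma<u_*$ so close to $u_*$ that $\psi_\sigma(1-\max h)>u_*$. Consider $v_t:=\psi_\sigma(t-h)$ for $t\in[0,1]$. We have $v_0=\sigma<u$, while $v_1>u$ at a minimum point of $u$. So there is a first $t\in(0,1)$ at which $v_t$ touches $u$ from below, say at $x_0$. Since $u(x_0)>\sigma$, we have $h(x_0)<t$.

Suppose that $x_0\notin B_i$. Near $x_0$ we have $\dn v_t\le0$ on $\partial\Omega$, and
\[
Lv_t\le-\tfrac\vartheta2|\nabla h|^2g(v_t)\le-2\mu\|a\|_\infty g(v_t).
\]
Thus $L(u-v_t)\ge\mu\|a\|_\infty(2g(v_t)-g(u))>0$ near $x_0$, which contradicts (F1).

Hence $x_0\in B_i$, and Step~2 gives $R_\ell\le u(x_0)<\psi_\sigma(1)$. By \eqref{times}, $\cT^-(\sigma,R_\ell)^2<\vartheta$. By Step~1, $\sigma<r_\ell$. Therefore $M(c\lambda)<\vartheta$. Since $\vartheta$ is a fixed multiple of $\mu$ and $M$ is non-decreasing, part (ii) follows.\qed

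\section{Related results}\label{s6}

In this section $C$ denotes various constants independent of $\lambda$, $\mu$ and the solution.

\subsection{Explicit thresholds: proof of Corollary~\ref{cor}}

Write $J_\lambda=(\underline s_\lambda,\overline s_\lambda)$. At both endpoints $s=\lambda g(s)$. As $\lambda\to+\infty$, $\underline s_\lambda\to0$ and $\overline s_\lambda\to+\infty$. By $(g_{**})$, for $0\le\xi<s$,
\[
\frac{g(s)(s-\xi)}{2\kappa}\le G(s)-G(\xi)\le\kappa\,g(s)(s-\xi).
\]
It follows that
\begin{equation}\label{Tplus}
\frac{4(s-\sigma)}{\kappa g(s)}\le\cT^+(\sigma,s)^2\le\frac{8\kappa(s-\sigma)}{g(s)} .
\end{equation}
So $\cT^+(0,s)^2<\lambda$ on $J_{\lambda/8\kappa}$, and $\cT^+(s/2,s)^2\ge\lambda$ at the endpoints of $J_{\kappa\lambda}$. Hence
\[
\tfrac12\underline s_{\kappa\lambda}\le r_\lambda\le\underline s_{\lambda/8\kappa},\qquad
\overline s_{\lambda/8\kappa}\le R_\lambda\le\overline s_{\kappa\lambda}.
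\]
Likewise $\cT^-(\sigma,s)\asymp\int_\sigma^s((\xi-\sigma)g(\xi))^{-1/2}d\xi$, and $g\asymp g(\sigma)$ on $[\sigma,8\sigma]$. So for $s\ge8\sigma$,
\begin{equation}\label{Tminus}
\frac1C\int_\sigma^s\frac{d\xi}{\sqrt{\xi g(\xi)}}\le\cT^-(\sigma,s)\le C\int_{4\sigma}^s\frac{d\xi}{\sqrt{\xi g(\xi)}} .
\end{equation}
Taking $\sigma=\underline s_{\kappa\lambda}/4$ for the upper bound, we get
\[
C^{-1}\widetilde M(\lambda/8\kappa)\le M(\lambda)\le C\widetilde M(\kappa\lambda).
\]

It remains to prove part (ii) in case (D). Let $u$, $\ell$, $h$ and $\vartheta$ be as in Section~\ref{s53}, and write $J_{\ell/8\kappa}=(\underline s,\overline s)$. Step~2 is local, so $u\ge R_\ell\ge\overline s$ on $B_i$. Also $u\le\underline s$ at some point of $\overline B(x_j,2\delta)$. Otherwise Lemma~\ref{sweep}, with $\sigma=0$, would give $u>\rho$ on $B_j$.

Let $\varepsilon>0$ be the minimum of $\max h-h$ on $\overline B(x_j,2\delta)$. Let $\psi$ solve $\psi''=\frac\vartheta2g(\psi)$ on $\mathbb R$, with $\psi(0)=0$ and $\psi'(0)=\gamma:=2\underline s/\varepsilon$. The function $\psi(t-h)$ is negative for $t=0$. For $t=\max h$ it is at least $2\underline s$ on $\overline B(x_j,2\delta)$. So it first touches $u$ for some $t<\max h$. For such $t$ it is negative on $\partial\Omega$, so the contact is interior. As in Step~3, the contact point lies in $B_i$. Thus $\psi(1)>\overline s$, that is,
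\begin{equation}\label{dir}
\int_0^{\overline s}\frac{d\xi}{\sqrt{\gamma^2+\vartheta G(\xi)}}<1 .
\end{equation}
In particular $\overline s^2\le\gamma^2+\vartheta G(\overline s)\le C\underline s^2+C\mu\overline s^2/\lambda$. For large $\lambda$ this gives $\lambda\le C\mu$. On $(\underline s,\overline s)$ we have $\gamma^2\le C\xi^2\le C\lambda\,\xi g(\xi)$, and therefore $\gamma^2+\vartheta G(\xi)\le C\mu\,\xi g(\xi)$. Now \eqref{dir} yields $\widetilde M(\ell/8\kappa)\le C\mu$.\qed

\subsection{Integrable weights in one dimension}

From now on $N=1$, $b=0$, and we are in case (P). The next result has exactly the hypothesis on the weight made in \cite{BFZ}.

\begin{proposition}\label{propL1}
Let $a\in L^1$, and let the circle be the union of consecutive arcs $I_1^+,I_1^-,\dots,I_m^+,I_m^-$ with $\pm a\succ0$ on $I_i^\pm$. Assume $(g_{**})$. There is $C$ such that \eqref{main} has at least $3^m-1$ positive solutions whenever $\lambda$ is large and $\mu>C\widetilde M(C\lambda)$.
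\end{proposition}

\begin{proof}
Choose $a_0,d>0$ and points $t_i\in I_i^-$ such that the set $A:=\{a\le-a_0\}$ has measure at least $d$ in $I_i^-$ on each side of $t_i$. Let $U_i=(t_{i-1},t_i)\supset I_i^+$, with cyclic indices. Let $y_i$ solve $-y_i''=a^+$ in $U_i$ with zero boundary values. Fix $Y>\max_i\max y_i$, and put $\ell:=4\kappa Y\lambda$.

If $s$ is an endpoint of $J_\ell$, define $w_s:=\frac s2(1+y_i/Y)$ on $U_i$. It takes values in $[s/2,s)$, and
\[
-w_s''=2\kappa\lambda g(s)a^+\ge2\lambda a^+g(w_s).
\]

Put $\sigma:=\underline s_\ell/4$ and $\vartheta:=\cT^-(\sigma,\overline s_\ell)^2/d^2$. By \eqref{Tminus}, $\vartheta\le C\widetilde M(\ell)$. For $t\in I_i^-$, let $\theta(t)$ be the measure of the part of $A$ between $t_i$ and $t$, and put
\[
v(t):=\sigma+\Bigl|\int_{t_i}^t\psi_\sigma'(\theta(\xi))\,d\xi\Bigr| .
\]
Since $|\theta'|\le1$, we have $v\ge\psi_\sigma(\theta)$. Hence $v\ge\overline s_\ell$ at both ends of $I_i^-$, while $v(t_i)=\sigma$. Moreover, if $\mu\ge\kappa\vartheta/a_0$, then
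\[
v''=\tfrac\vartheta2\one_A\,g(\psi_\sigma(\theta))\le\tfrac\mu2a^-g(v).
\]

Define $\beta_i$ as $w_s$ on $I_j^+$ and as $\min\{w_s,v\}$ on the rest of $U_j$, where $s=\underline s_\ell$ if $j=i$ and $s=\overline s_\ell$ otherwise. It equals $v$ near each $t_j$ and $w_s$ near $I_j^+$. So it is a strict upper solution by (F4). The construction in Lemma~\ref{lower}(a) gives strict lower solutions $\alpha_i$ supported in $I_i^+$ and independent of $\lambda$. For large $\lambda$ we have $\underline s_\ell<\max\alpha_i<\overline s_\ell/2$. Thus \eqref{order} holds and Theorem~\ref{abs} applies.
\end{proof}

\subsection{A linear threshold fails in general}

\begin{proposition}\label{proptwo}
Let $a$ satisfy $(a_{**})$, with any $m\ge1$, and let
\[
g(s)=\frac{s}{1+|\log s|}.
\]
Fix $K>\int a^+/\int a^-$. If $\lambda$ is large and $\mu=K\lambda$, then \eqref{main} has at most two positive solutions.
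\end{proposition}

\begin{proof}
Put $q:=a^+-Ka^-$, so that $\int q<0$, and put $\zeta(v):=1/(1+|v|)$. If $u$ is a positive solution, then $v:=\log u$ satisfies
\[
v''+(v')^2+\lambda q\,\zeta(v)=0 .
\]
The periodic function $v'$ is strictly decreasing wherever $(v')^2>\|\lambda q\zeta(v)\|_\infty$. So this cannot happen at its extrema, and
\begin{equation}\label{ric}
\|v'\|_\infty^2\le\|\lambda q\zeta(v)\|_\infty .
\end{equation}
In particular $|v'|\le C\sqrt\lambda$. Since $u$ has no zeros in $B_1$, where $q\ge a_0$, Sturm's comparison theorem gives a point at which $\lambda\zeta(v)\le C$. These two facts imply $|v|\ge\lambda/C$ everywhere when $\lambda$ is large. So $v$ has constant sign, $\lambda\zeta(v)\le C$, and $|v'|\le C$ by \eqref{ric}.

It now suffices to show that, for large $\lambda$, there is at most one solution for each sign of $v$. Suppose instead that, along a sequence $\lambda\to+\infty$, there are distinct solutions $u_1,u_2$ whose logarithms $v_1,v_2$ have the same sign.

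By the bounds above, $\zeta(v_j)/\zeta(v_j(0))\to1$ uniformly. Along a subsequence, $\lambda\zeta(v_j)$ tends to a constant $\omega_j\ge0$, and $u_j/u_j(0)$ tends uniformly to a positive periodic solution $\varphi_j$ of $\varphi_j''+\omega_jq\varphi_j=0$. From $\int q\zeta(v_j)u_j=0$ we get $\int q\varphi_j=0$. Since $\int q<0$, the function $\varphi_j$ is not constant. Hence $\omega_j>0$ and
\[
\int q\varphi_j^2=\omega_j^{-1}\int(\varphi_j')^2>0 .
\]
By Picone's identity, $\int(\xi')^2\ge\omega_j\int q\xi^2$ for all periodic $\xi\in H^1$, with equality only for multiples of $\varphi_j$. Taking $\xi=\varphi_{3-j}$, we find $\omega_1=\omega_2$ and then $\varphi_1=\varphi_2$.

Let $w:=v_1-v_2\not\equiv0$. Since $\zeta(v_1)-\zeta(v_2)=\mp\zeta(v_1)\zeta(v_2)w$, we have
\[
(u_1u_2w')'=\pm\lambda q\,\zeta(v_1)\zeta(v_2)\,u_1u_2\,w .
\]
Here $\lambda\zeta(v_1)\zeta(v_2)\le C/\lambda$, the ratio of the maximum to the minimum of $u_1u_2$ is bounded, and $w'$ vanishes somewhere. So $\|w'\|_\infty\le C\|w\|_\infty/\lambda$. Along a subsequence, $w/\|w\|_\infty$ therefore tends uniformly to $1$ or to $-1$. Integrate the last equation over a period, divide by $\lambda\zeta(v_1(0))\zeta(v_2(0))u_1(0)u_2(0)\|w\|_\infty$, and pass to the limit. We obtain $\int q\varphi_1^2=0$, a contradiction.
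\end{proof}

For the same $g$, Corollary~\ref{cor} gives $3^m-1$ positive solutions as soon as $\lambda$ is large and $\mu>C\lambda^3$.

\appendix
\section{Combinatorial argument}\label{app}

We complete the proof of Theorem~\ref{abs}. Let $\mathcal F$ be the set of fixed points of $\Phi$ in $\cO^{\emptyset,\emptyset}$. It is compact by Lemma~\ref{deg}. For each $i$, the subsets $\{u\le\beta_i\}$ and $\{u\ge\alpha_i\}$ of $\mathcal F$ are disjoint by \eqref{order}. They are closed, and they are open in $\mathcal F$ by Lemma~\ref{strict}.

Hence $\mathcal F$ is the disjoint union of the compact sets $\mathcal F_{\cS}$ of solutions with string $\cS\in\{0,1,2\}^k$. Let $d(\cS)$ be the degree of $Id-\Phi$ on a small neighborhood of $\mathcal F_{\cS}$, with $d(\cS)=0$ if this set is empty. For a function $f$ on $\{0,1,2\}^k$ put
\[
D(f):=\sum_{\cS}d(\cS)f(\cS).
\]
Let $\chi_i^{e}$ be the indicator function of the condition $\cS_i=e$. By Lemma~\ref{deg} and the additivity of the degree,
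\[
D\Bigl(\prod_{i\in\cI}\chi_i^2\prod_{j\in\cJ}\chi_j^0\Bigr)=1\qquad\text{for all disjoint }\cI,\cJ .
\]
The indicator function of a given string $\cS$ is $\prod_i\chi_i^{\cS_i}$. Substitute $\chi_i^1=1-\chi_i^0-\chi_i^2$ in this product and expand. Each resulting monomial has the form above, so
\[
d(\cS)=(1-1-1)^{\#\{i:\,\cS_i=1\}}=(-1)^{\#\{i:\,\cS_i=1\}}\ne0 .
\]
Thus every $\mathcal F_{\cS}$ is nonempty. The trivial solution has the null string, so the other $3^k-1$ sets consist of positive solutions.\qed

\begin{thebibliography}{99}\small

\bibitem{Am} H.~Amann, Fixed point equations and nonlinear eigenvalue problems in ordered Banach spaces, SIAM Rev. 18 (1976) 620--709.

\bibitem{BGH} D.~Bonheure, J.~M.~Gomes, P.~Habets, Multiple positive solutions of superlinear elliptic problems with sign-changing weight, J. Differential Equations 214 (2005) 36--64.

\bibitem{BFS} A.~Boscaggin, G.~Feltrin, E.~Sovrano, High multiplicity and chaos for an indefinite problem arising from genetic models, Adv. Nonlinear Stud. 20 (2020) 675--699.

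\bibitem{BFZ16} A.~Boscaggin, G.~Feltrin, F.~Zanolin, Pairs of positive periodic solutions of nonlinear ODEs with indefinite weight: a topological degree approach for the super-sublinear case, Proc. Roy. Soc. Edinburgh Sect. A 146 (2016) 449--474.

\bibitem{BFZ} A.~Boscaggin, G.~Feltrin, F.~Zanolin, Positive solutions for super-sublinear indefinite problems: high multiplicity results via coincidence degree, Trans. Amer. Math. Soc. 370 (2018) 791--845; arXiv:1512.07138.

\bibitem{CS} Ph.~Cl\'ement, G.~Sweers, Existence and multiplicity results for a semilinear elliptic eigenvalue problem, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 14 (1987) 97--121.

\bibitem{FLS} G.~Feltrin, J.~L\'opez-G\'omez, J.~C.~Sampedro, A proof of a conjecture on the multiplicity of positive solutions of an indefinite superlinear problem, arXiv:2501.02854.

\bibitem{FST} G.~Feltrin, E.~Sovrano, A.~Tellini, On the number of positive solutions to an indefinite parameter-dependent Neumann problem, arXiv:2101.03313.

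\bibitem{FT} G.~Feltrin, C.~Troestler, Uniqueness, non-degeneracy, and exact multiplicity of positive solutions for superlinear elliptic problems, arXiv:2405.05664.

\bibitem{FZ} G.~Feltrin, F.~Zanolin, Multiple positive solutions for a superlinear problem: a topological approach, J. Differential Equations 259 (2015) 925--963.

\bibitem{FGZ} A.~Fonda, J.-P.~Gossez, F.~Zanolin, On a nonresonance condition for a semilinear elliptic problem, Differential Integral Equations 4 (1991) 945--951.

\bibitem{FI} A.~V.~Fursikov, O.~Yu.~Imanuvilov, Controllability of Evolution Equations, Lecture Notes Series 34, Seoul National University, 1996.

\bibitem{GHZ} M.~Gaudenzi, P.~Habets, F.~Zanolin, An example of a superlinear problem with multiple positive solutions, Atti Sem. Mat. Fis. Univ. Modena 51 (2003) 259--272.

\bibitem{GT} D.~Gilbarg, N.~S.~Trudinger, Elliptic Partial Differential Equations of Second Order, 2nd ed., Springer, 1983.

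\bibitem{GL} R.~G\'omez-Re\~nasco, J.~L\'opez-G\'omez, The effect of varying coefficients on the dynamics of a class of superlinear indefinite reaction-diffusion equations, J. Differential Equations 167 (2000) 36--72.

\bibitem{Ju} V.~Julin, Generalized Harnack inequality for semilinear elliptic equations, J. Math. Pures Appl. 106 (2016) 877--904.

\bibitem{Ke} J.~B.~Keller, On solutions of $\Delta u=f(u)$, Comm. Pure Appl. Math. 10 (1957) 503--510.

\bibitem{Os} R.~Osserman, On the inequality $\Delta u\ge f(u)$, Pacific J. Math. 7 (1957) 1641--1647.

\bibitem{Ra} P.~H.~Rabinowitz, Pairs of positive solutions of nonlinear elliptic partial differential equations, Indiana Univ. Math. J. 23 (1973/74) 173--186.

\bibitem{Tr} N.~S.~Trudinger, Linear elliptic operators with measurable coefficients, Ann. Scuola Norm. Sup. Pisa (3) 27 (1973) 265--308.

\end{thebibliography}

\end{document}
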